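\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dm}[1]{\Delta m^2_{#1}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\km}{\,\mathrm{km}}
\newcommand{\kt}{\,\mathrm{kt}}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Globally Optimal Measurement of the CP Phase\\
at a Neutrino Factory including Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest statistical error on the CP phase $\delta$ that a
neutrino factory with a muon detector can reach at a given exposure. The
optimization covers every division of the exposure among any number of
baselines, muon energies and polarities. All correlations between the six
oscillation parameters and the normalization of the matter density are kept.
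We derive an exact formula for the optimum and show that the error has a
positive floor, even for unlimited muon energy. At $\delta=0,\pi$ we obtain
$\sigma_\delta\geq4.3^\circ\,(10^{23}\kt/\N)^{1/2}(1000\km/\bar L)^{1/2}$
for every symmetric density profile, where $\N$ is the number of muon decays
times the detector mass and $\bar L$ the mean baseline. To leading order in the
small parameters, and with solar input, the optimum is approached by one main
run with a single polarity and short calibration runs at high energy. For
$\delta=0,\pi$ the best baseline in uniform matter is $0.371$ times the magic
baseline. At this order, and for normal ordering, maximal CP violation can be
measured more precisely than CP conservation.
\end{abstract}

\section{Introduction}

Freund, Huber and Lindner showed that parameter correlations strongly affect the
reach of a neutrino factory \cite{FHL}. They approximated the six parameter fit
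by its two dimensional slices and scanned the baseline $L$ and the muon energy
$E_\mu$. For the CP phase they recommended about $3000\km$ and $30$ to
$50\GeV$. Later studies fitted all parameters together with the matter density
\cite{PY}, added a second baseline \cite{HW,HLRW,AHTW}, and adapted the design
to the measured $\theta_{13}$ \cite{CDFH,DG}. Muon energies of $5$ to $10\GeV$
with both polarities are now usual. In the recent study \cite{DG}, the error at
$\delta=-\pi/2$ is more than twice that at $\delta=0$.

A scan finds the best member of a chosen family of setups. It cannot tell
whether another combination of runs would do better. The bounds from estimation
theory \cite{IFPG,FGIP,HOVZ,CDL} leave this open too, since they refer to a
given beam and baseline.

In this work we solve the optimization over all run plans, in the statistical
model of ref.~\cite{FHL} with an ideal detector. The closest earlier results
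are analytic. Lipari showed that the appearance rate at high energy grows like
$E_\mu$ and measures one element of the mass matrix \cite{Lipari}. Pinney and
Yasuda showed that correlations make a single run at very high energy useless
for $\delta$ \cite{PY}. Bueno et al.\ found that the sensitivity at fixed $L/E$
grows with $L$ until matter effects suppress it \cite{BCNR}. Coloma et al.\
estimated the error at one energy without correlations \cite{CDFH}. Our new
observation is that a high energy run, although useless alone, removes the
correlations with $\theta_{13}$ and the density at almost no cost in muons.
Combined with the duality of optimal design theory \cite{Elfving,Pukelsheim}
and with bounds on the exact amplitudes, this yields the optimum and a plan
that approaches it. No simulation is used.

Section~\ref{sec:frame} contains the amplitudes, a classification of parameter
variations and the event rates. Section~\ref{sec:stat} defines the optimization
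problem. The exact results are in sections~\ref{sec:opt} and \ref{sec:floor},
and the leading order solution is in section~\ref{sec:closed}.
Section~\ref{sec:finite} treats limited muon energy, and
section~\ref{sec:concl} concludes.

\section{Framework}\label{sec:frame}

\subsection{Oscillation amplitudes in matter}

Let $M=U\,\mathrm{diag}(0,\dm{21},\dm{31})\,U^\dagger$ and $t=L/2E$, where $E$
is the neutrino energy. At the fraction $u$ of the path, the flavour state obeys
\begin{equation}\label{eq:evol}
i\,\frac{d\psi}{du}=\big[\pm tM+\rho\,L\,V(uL)\,P_e\big]\psi ,
\qquad P_\alpha=|\alpha\rangle\langle\alpha| .
\end{equation}
The lower sign gives the complex conjugate of the anti-neutrino state. The
density normalization $\rho$ is a fit parameter with true value 1. We write
$S(u,u')$ for the evolution operator, $S=S(1,0)$, and $A_e=S_{\mu e}$,
$A_\mu=S_{\mu\mu}$ for the appearance and disappearance amplitudes.

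Baselines range up to the diameter of the Earth. On each of them the potential
$V$ is positive and symmetric about the midpoint, with a common upper bound.
The phase $\phi(u)=\int_{L/2}^{uL}V$ is assumed continuous in $L$ and $u$. A
spherically layered Earth has these properties. We define
\begin{equation}
g_L(\Delta)=\int_0^1 e^{i(2u-1)\Delta-i\rho\phi(u)}\,du ,\qquad
\Delta=\pm\frac{\dm{31}L}{4E}.
\end{equation}
This function is real by symmetry. It is the Fourier transform of a non-zero
function on an interval, so its zeros are isolated. In uniform matter
$g_L(\Delta)=\sinc(x-\Delta)$, where $x=VL/2$ and $\sinc x=\sin x/x$.

The dependence on $\theta_{23}$ and $\delta$ can be factored out for any
profile \cite{YKT}. After a rephasing of the flavour states,
$M=R_{23}\Gamma M'\Gamma^\dagger R_{23}^T$ with
$\Gamma=\mathrm{diag}(1,e^{-i\delta},1)$. The matrix $M'$ is real and
independent of $\theta_{23}$ and $\delta$. In its basis $(e,2,3)$,
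\begin{gather}
M'_{3e}=a,\qquad M'_{2e}=b\,c_{13},\qquad M'_{23}=-b\,s_{13},\nonumber\\
a=(\dm{31}-s_{12}^2\dm{21})\,s_{13}c_{13},\qquad b=\dm{21}\,s_{12}c_{12}.
\end{gather}
With $S'$ the evolution operator belonging to $M'$, we have
\begin{align}
M_{\mu e}&=s_{23}\,a+c_{23}c_{13}\,b\,e^{-i\delta},\label{eq:Mmue}\\
A_e&=s_{23}S'_{3e}+c_{23}e^{-i\delta}S'_{2e},\label{eq:Ae}\\
A_\mu&=c_{23}^2S'_{22}+s_{23}^2S'_{33}
+s_{23}c_{23}\big(e^{-i\delta}S'_{23}+e^{i\delta}S'_{32}\big).\label{eq:Amu}
\end{align}
We assume that $M_{\mu e}$, $M_{\mu\tau}$ and
$\partial|M_{\mu e}|/\partial\theta_{13}$ do not vanish, as is true for the
measured parameters.

Two exact relations will be used repeatedly. First, let a solution equal a
flavour state $|\alpha\rangle$ at $u_0$. Its orthogonal part $\psi_\perp$ obeys
a Schr\"odinger equation with a source of norm at most $tr_\alpha$, where
$r_\alpha=\|(1-P_\alpha)M|\alpha\rangle\|$. Hence
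\begin{equation}\label{eq:leak}
\|\psi_\perp(u)\|\leq t\,r_\alpha\,|u-u_0| .
\end{equation}
The same argument applies to the state $|2\rangle$ of $M'$, for which $r_2=b$.
With $u_0=1$ it gives $|S'_{2e}|\leq bt$, and so
\begin{equation}\label{eq:first}
|\partial_\delta A_e|\leq c_{23}\,b\,t .
\end{equation}
Second, a variation $X$ of $M$ at fixed $\rho$ changes $S$ by
\begin{equation}\label{eq:duh}
\partial S=\mp it\int_0^1S(1,u)\,X\,S(u,0)\,du .
\end{equation}
This implies $\|\partial S\|\leq t\|X\|$, a type of bound familiar from quantum
metrology \cite{BFCG}. Rephasings of the flavour states commute with $P_e$. In
computing $\partial|A_\alpha|$ we may therefore add $i[M,D]$ to $X$, for any
real diagonal $D$.

\subsection{Classification of parameter variations}\label{sec:class}

Let $v$ be a direction in the space of
$(\delta,\theta_{13},\theta_{23},\theta_{12},\dm{31},\dm{21},\rho)$, and let
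$\partial_v$ be the derivative along it. We set $\partial_v|A_\alpha|=0$ where
$A_\alpha=0$. The directions fall into two classes, according to whether they
lie in the subspace
\begin{equation}
W=\{v:\ \partial_v|M_{\mu e}|=0,\ v_\rho=0\}.
\end{equation}

{$\bullet$ \bf Variations visible at high energy ($v\notin W$):}\\
To first order in $t$, $A_e=\mp ite^{-i\rho\phi(1)}[M_{\mu e}\,g_L(0)+O(t)]$,
as found in ref.~\cite{Lipari} for uniform matter. The expansion is analytic in
the parameters. For $g_L(0)>0$ and $t\to0$ it follows that
\begin{equation}\label{eq:ell}
\frac{\partial_v|A_e|}{t}\to\ell_L(v)
=g_L(0)\,\partial_v|M_{\mu e}|-v_\rho\,|M_{\mu e}|\int_0^1\phi\sin\phi\,du .
\end{equation}
For short baselines the integral is positive. It tends to zero with $L$, while
$g_L(0)\to1$. There are thus two baselines $L_1,L_2$ for which $\ell_{L_1}$ and
$\ell_{L_2}$ are independent. Their common kernel is $W$.

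{$\bullet$ \bf Variations hidden at high energy ($v\in W$):}\\
Here only the phase of $M_{\mu e}$ changes. The matrix
\begin{equation}\label{eq:X}
X=\partial_vM-i\,(\partial_v\arg M_{\mu e})\,[M,P_e]
\end{equation}
therefore has $X_{\mu e}=0$. With $r=\max(r_e,r_\mu)$, both amplitudes satisfy
\begin{equation}\label{eq:hidden}
\big|\partial_v|A_\alpha|\big|\leq t\,\|X\|\,\min(1,tr).
\end{equation}
To see this for $A_e$, put $\psi=S(u,0)|e\rangle$ and
$\chi=S(1,u)^\dagger|\mu\rangle$. Since $X_{\mu e}=0$,
\[
\langle\chi|X|\psi\rangle=\langle\chi_\perp|X|\psi\rangle
+\chi_\mu^*\langle\mu|X|\psi_\perp\rangle .
\]
By eq.~(\ref{eq:leak}) the modulus is at most $t\|X\|[r_\mu(1-u)+r_eu]$. It is
also at most $\|X\|$, and eq.~(\ref{eq:duh}) gives the claim. For $A_\mu$, take
$\psi=S|\mu\rangle$ and write $|A_\mu|=\cos\vartheta$,
$\|\psi_\perp\|=\sin\vartheta$. Then
$(\partial_v\vartheta)^2=(\partial_v|A_\mu|)^2+(\partial_v\|\psi_\perp\|)^2
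\leq t^2\|X\|^2$. The claim follows from
$\partial_v|A_\mu|=-\sin\vartheta\,\partial_v\vartheta$ and
$\sin\vartheta\leq\min(1,tr)$.

\subsection{Event rates}

A run $s=(L,E_\mu,\pm)$ uses unpolarized $\mu^\pm$ and a detector on the beam
axis. Its exposure $\N$ is the number of useful decays times the detector mass.
As in ref.~\cite{FHL}, the detector records $\nu_\mu$ and $\bar\nu_\mu$ events
with perfect charge separation and no background. We also take the energy
resolution to be perfect and set no threshold. The cross sections are
$\sigma_\pm E$ for $\nu$ and $\bar\nu$.

With $y=E/E_\mu$, the flux per decay and per unit $y$ is
$E_\mu^2\,y\,w_\alpha(y)/(\pi m_\mu^2L^2)$ \cite{Geer}, where
\begin{equation}
w_e=12y(1-y),\qquad w_\mu=2y(3-2y).
\end{equation}
Inserting $L=2yE_\mu t$ gives the wrong sign and right sign rates
\begin{equation}\label{eq:rates}
\frac{dn_e}{dy}=\N k_\pm E_\mu w_e\frac{|A_e|^2}{t^2},\qquad
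\frac{dn_\mu}{dy}=\N k_\mp E_\mu w_\mu\frac{|A_\mu|^2}{t^2},\qquad
k_\pm=\frac{N_T\sigma_\pm}{4\pi m_\mu^2}.
\end{equation}
In each rate the sign in eq.~(\ref{eq:evol}) is the index of $k$.

For numbers we use $N_T=6.022\cdot10^{32}$ nucleons per kt and
$\sigma_+\,(\sigma_-)=0.67\,(0.34)\cdot10^{-38}\,\mathrm{cm^2/GeV}$. The
reference parameters are $\dm{21}=7.5\cdot10^{-5}\eV^2$,
$\dm{31}=2.5\cdot10^{-3}\eV^2$, $s_{12}^2=0.31$, $s_{13}^2=0.022$ and
$s_{23}^2=0.56$. The scale of the results is then
\begin{equation}
K=4k_+c_{23}^2b^2=1.564\cdot10^{-22}\ (\mathrm{kt\,GeV})^{-1}.
\end{equation}

\section{Statistical methods}\label{sec:stat}

A Poisson rate $n$ carries the Fisher information
$(\partial_vn)^2/n=4(\partial_v\sqrt n)^2$. Per unit exposure, a run thus
contributes the quadratic form
\begin{equation}\label{eq:Q}
Q_s(v)=4E_\mu\int_0^1\frac{dy}{t^2}
\Big[k_\pm w_e\big(\partial_v|A_e|\big)^2
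+k_\mp w_\mu\big(\partial_v|A_\mu|\big)^2\Big].
\end{equation}
External input is described by a non-negative quadratic form $\Pi$. A parameter
other than $\delta$ and $\theta_{13}$ may also be declared known, in which case
its component is removed from $v$. We put $f_s=\N Q_s+\Pi$.

A \emph{plan} $\xi$ divides the total exposure $\N$ among finitely many runs
$s_i$, with fractions $p_i$. The error on $\delta$ in the simultaneous fit of
all parameters is given by
\begin{equation}\label{eq:I}
\frac1{\sigma_\delta^2}=I(\xi)=\min_{v_\delta=1}f_\xi(v),\qquad
f_\xi=\sum_ip_if_{s_i}.
\end{equation}
This is the Cram\'er--Rao error from the full Fisher matrix. It describes the
allowed region around the true point at large exposure, and does not count
disconnected solutions. We want to find $I_*=\sup_\xi I(\xi)$.

Smearing, event losses, charge confusion, parameter independent backgrounds and
further nuisance parameters can only lower $I$. Our upper bounds on $I$
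therefore survive these effects. The statements on attainability need the ideal
detector.

The two classes of variations behave very differently in eq.~(\ref{eq:Q}). At
$L=L_1$ or $L_2$, keep only the appearance events with $y\geq1/2$. There the
limit (\ref{eq:ell}) is uniform, and $\int_{1/2}^1w_e=1$. For $E_\mu\to\infty$
this gives
\begin{equation}\label{eq:grow}
Q_{(L,E_\mu,+)}\geq E_\mu\,C_{L,E_\mu},\qquad
0\leq C_{L,E_\mu}\to4k_+\ell_L^2 .
\end{equation}
Hence $\sup_sQ_s(v)=\infty$ for $v\notin W$. For $v\in W$,
eq.~(\ref{eq:hidden}) gives instead
\begin{equation}\label{eq:bounded}
Q_s(v)\leq2\|X\|^2\,rL\,\big[k_\pm h_e(z)+k_\mp h_\mu(z)\big],\qquad
z=\frac{rL}{2E_\mu},
\end{equation}
where $h_\alpha(z)=z^{-1}\int_0^1w_\alpha\min(1,z^2/y^2)\,dy$. For $z\geq1$
these functions are $2/z$ and $5/(3z)$. For $z\leq1$,
\begin{equation}\label{eq:h}
h_e=z\,(8z-6-12\ln z)<3.3,\qquad
h_\mu=z\,\big(\tfrac83z-1-6\ln z\big)<2.25 .
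\end{equation}
Their only maxima lie at $z=0.361$ and $z=0.475$. Both vanish for $z\to0$ and
for $z\to\infty$.

\section{Results}

\subsection{The optimum over all run plans}\label{sec:opt}

Our main result holds for every $\delta$, without any expansion in the
oscillation parameters:
\begin{equation}\label{eq:main}
\boxed{\ I_*=\inf_{v\in W,\ v_\delta=1}
\Big[\N\sup_sQ_s(v)+\Pi(v)\Big]<\infty\ }
\end{equation}
Only single runs appear on the right side, and $\theta_{13}$ and $\rho$ are no
longer independent variables.

Call the right side $R$. Since
$\partial|M_{\mu e}|/\partial\theta_{13}\neq0$, the space $W$ contains a vector
with $v_\delta=1$. Eqs.~(\ref{eq:bounded}) and (\ref{eq:h}) then show that $R$
is finite. Every plan has $f_\xi(v)\leq\sup_sf_s(v)$, so $I_*\leq R$.

For the converse we use the separation argument of design theory
\cite{Elfving,Pukelsheim}. We may assume $R>0$ and choose $0<c<R$. By
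eq.~(\ref{eq:grow}), $\sup_sf_s(v)>c$ holds for \emph{all} $v$ with
$v_\delta=1$, whether in $W$ or not. The closed sets
\[
Z_s=\{v:\ v_\delta=1,\ f_s(v)\leq c\}
\]
thus have empty intersection. Any common null vector of the forms $f_s$ has
$v_\delta=0$, and we divide these vectors out. Finitely many of the forms then
have a positive definite sum, so their sets $Z_s$ have a compact intersection.
Consequently some finite family $Z_{s_1},\dots,Z_{s_n}$ has empty intersection.
This means that the convex set
\[
\{\lambda\in\mathbb R^n:\ \lambda_i\geq f_{s_i}(v)\text{ for all }i,
\text{ for some }v\text{ with }v_\delta=1\}
\]
does not meet the orthant $\lambda_1,\dots,\lambda_n\leq c$. A separating
hyperplane has a normal with $p_i\geq0$ and $\sum p_i=1$. It satisfies
$\sum p_if_{s_i}(v)\geq c$ whenever $v_\delta=1$. These fractions define a plan
with $I\geq c$, which proves eq.~(\ref{eq:main}).

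\subsubsection*{\boldmath Removal of the correlations with $\theta_{13}$ and the density}

Let $\xi$ be a plan for which $f_\xi$ is positive definite on
$W\cap\{v_\delta=0\}$. Move a fraction $p$ of the exposure, in equal parts, to
two $\mu^+$ \emph{calibration runs} of energy $E_c$ at $L_1$ and $L_2$. The new
plan $\xi'$ satisfies
\begin{equation}\label{eq:cal}
\liminf I(\xi')\geq\min_{v\in W,\ v_\delta=1}f_\xi(v)
\qquad\text{for }p\to0,\quad pE_c\to\infty .
\end{equation}
Indeed, eq.~(\ref{eq:grow}) gives $f_{\xi'}\geq(1-p)f_\xi+p\N E_c\,C_{E_c}$,
where $C_{E_c}\geq0$ converges to a form $C$ with kernel $W$. The form
$f_\xi+C$ is positive definite on $v_\delta=0$, and $I(\xi')\leq I_*$. The
minimizers of $f_{\xi'}$ therefore stay bounded, and their limit points obey
$C(v)=0$. This proves eq.~(\ref{eq:cal}).

Suppose now that the solar and atmospheric parameters are known. Then $W$ is
spanned by the vector $v_*$ with
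\begin{equation}\label{eq:vstar}
\partial_{v_*}=\partial_\delta+v_{13}\,\partial_{\theta_{13}},\qquad
v_{13}=-\frac{\partial_\delta|M_{\mu e}|}{\partial_{\theta_{13}}|M_{\mu e}|},
\end{equation}
and $I_*=\N\sup_sQ_s(v_*)+\Pi(v_*)$ exactly. By eq.~(\ref{eq:cal}), \emph{one
main run with one polarity, supplemented by calibration, comes arbitrarily close
to this optimum}. If $v_{13}\neq0$, the same proof applies with the condition
$v_\delta=1$ replaced by $v_{\theta_{13}}=1$. The same plans are then optimal
for $\theta_{13}$, and the smallest error on it is $|v_{13}|/\sqrt{I_*}$.

\subsection{\boldmath Sensitivity limit at $\delta=0$ and $\delta=\pi$}\label{sec:floor}

At large exposure, the errors at the CP conserving points decide how small a CP
violation can be discovered. We bound them explicitly, again without expansion.
We assume no external input on $\delta$ and choose $\partial_v=\partial_\delta$
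in eq.~(\ref{eq:I}).

For a symmetric profile $S(\delta)^T=S(-\delta)$. Hence $|A_\mu|$ is even in
$\delta$, and the disappearance channel does not contribute at $\delta=0,\pi$.
At these points $M$ is real and $\partial_\delta M$ is imaginary. A rephasing
of $\nu_e$ and $\nu_\tau$ removes the $e\mu$ and $\mu\tau$ elements of
$\partial_\delta M$. What remains is a matrix $X$ whose only elements are
$X_{\tau e}=X_{e\tau}^*$. Their size follows from the rephasing invariant
\cite{Jarlskog}
\[
|\im(M_{e\mu}M_{\mu\tau}M_{\tau e})|
=b\,s_{23}c_{23}s_{13}c_{13}^2\,|\dm{31}\dm{32}\sin\delta| ,
\]
whose slope at $\delta=0,\pi$ is $|M_{\mu e}M_{\mu\tau}X_{\tau e}|$. Since
$\langle\mu|X=0$, only $\chi_\perp$ enters $\langle\chi|X|\psi\rangle$.
Eqs.~(\ref{eq:leak}) and (\ref{eq:duh}) give
$|\partial_\delta|A_e||\leq|X_{\tau e}|\,r_\mu t^2/2$. Together with
eq.~(\ref{eq:first}),
\begin{equation}\label{eq:Lambda}
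\big|\partial_\delta|A_e|\big|\leq c_{23}\,b\,t\,\min\Big(1,\frac{\Lambda t}2\Big),
\qquad
\Lambda=\frac{s_{23}s_{13}c_{13}^2\,|\dm{31}\dm{32}|\,r_\mu}{|M_{\mu e}M_{\mu\tau}|}.
\end{equation}
Integration over the spectrum yields $Q_s\leq K(\Lambda L/4)\,h_e(\Lambda L/4E_\mu)$.
Every plan with mean baseline $\bar L=\sum p_iL_i$ therefore obeys
\begin{equation}\label{eq:floor}
I(\xi)\leq3.3\,\N K\,\frac{\Lambda\bar L}{4}.
\end{equation}

For $\delta=0$ ($\pi$) the reference parameters give
$|M_{\mu e}|=2.95\,(2.49)\cdot10^{-4}\eV^2$,
$|M_{\mu\tau}|=1.19\cdot10^{-3}\eV^2$ and
$\Lambda=2.30\,(2.70)\cdot10^{-3}\eV^2$. Thus
\begin{equation}\label{eq:floornum}
\sigma_\delta\geq4.6^\circ\ (4.3^\circ)\,
\Big(\frac{10^{23}\kt}{\N}\Big)^{1/2}\Big(\frac{1000\km}{\bar L}\Big)^{1/2}.
\end{equation}
This holds for all muon energies and all symmetric profiles, even if every other
parameter is known.

The bound extends to detectors that also record electrons and their charge. The
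amplitude $S_{ee}$ does not depend on $\delta$, and
$S_{e\mu}(\delta)=S_{\mu e}(-\delta)$ obeys eq.~(\ref{eq:Lambda}). The factor
$3.3$ is replaced by $3.3+2.25\,k_-/k_+<4.45$, which lowers the limits
(\ref{eq:floornum}) by 14\%.

\subsection{The optimum at leading order}\label{sec:closed}

We now take the solar parameters as known. The other five parameters are free,
with $\Pi=0$. Let $0<\theta_{23}<\pi/2$ and $\theta_{23}\neq\pi/4$. We consider
the limit $\theta_{13}\to0$, $b/a\to0$ at fixed $\theta_{12}$, $\theta_{23}$,
$\dm{31}$ and $\delta$. The reference values are $\theta_{13}=0.15$ and
$b/a=0.095$. In this limit $I_*/(\N K)\to G(\delta)$, where
\begin{gather}
G(\delta)=\max_{L,E_\mu,\pm}\ \frac{k_\pm}{k_+}\,E_\mu\int_0^1w_e\,B^2\,dy ,
\label{eq:G}\\
B=g_L(0)\sin(\Delta-\delta)+g_L(\Delta)\sin\delta ,\qquad
\Delta=\pm\frac{\dm{31}L}{4yE_\mu}.\label{eq:B}
\end{gather}
One main run with calibration again suffices. The first term of $B$ corresponds
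to the uncorrelated estimate of ref.~\cite{CDFH}. The second term is all that
is left of the correlations in an optimal plan.

To derive this we expand the amplitudes in the usual way \cite{Golden,AJLOS},
with $|\dm{31}|$ as the unit in error terms. For bounded $t$ and $\rho=1$, the
Dyson series gives
\begin{align}
A_e&=\mp it\,e^{-i(\phi(1)+\Delta)}
\Big\{s_{23}\,a\big[g_L(\Delta)+O(\epsilon)\big]
+c_{23}\,b\,e^{i(\Delta-\delta)}\big[g_L(0)+O(\epsilon)\big]\Big\},\nonumber\\
A_\mu&=c_{23}^2+s_{23}^2e^{-2i\Delta}+O(\epsilon),\qquad
\epsilon=\theta_{13}^2+b .\label{eq:exp}
\end{align}
These are convergent power series and may be differentiated. The square
brackets do not depend on $\delta$. Moreover $S'_{23}$ and $S'_{32}$ are
$O(b\theta_{13})$, so that $\partial_\delta A_\mu=O(b\theta_{13})$.

{$\bullet$ \bf Upper bound:}\\
By eq.~(\ref{eq:Mmue}), the direction (\ref{eq:vstar}) has $v_{13}=O(b)$ and
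$s_{23}\,\partial_{v_*}a=c_{23}b\sin\delta+o(b)$. Where $g_L(\Delta)\neq0$, the
brace in eq.~(\ref{eq:exp}) is dominated by its first term, which is real. Only
the real part of its derivative then changes $|A_e|$. For almost all $y$,
\begin{equation}\label{eq:scores}
\Big(\frac{\partial_{v_*}|A_e|}{c_{23}\,b\,t}\Big)^2\to B^2,\qquad
\frac{\partial_{v_*}|A_\mu|}{b\,t}\to0 .
\end{equation}
We need this convergence uniformly over runs. We have
$\|\partial_{v_*}M\|=O(b)$, $\partial_{v_*}\arg M_{\mu e}=O(b/\theta_{13})$ and
$\|[M,P_e]\|=O(\theta_{13})$. Hence $\|X\|=O(b)$ in eq.~(\ref{eq:X}), while
$r\to s_{23}c_{23}|\dm{31}|$. By eq.~(\ref{eq:bounded}), $Q_s(v_*)/K$ is
uniformly small outside a compact range of positive $L$ and $L/E_\mu$. Inside
this range, eq.~(\ref{eq:scores}) holds along every convergent sequence of
runs, and eq.~(\ref{eq:hidden}) bounds the integrands by a constant. By
dominated convergence, $Q_s(v_*)/K$ tends uniformly to the expression maximized
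in eq.~(\ref{eq:G}). The maximum is therefore attained, and
$\limsup I_*/(\N K)\leq G$.

{$\bullet$ \bf Lower bound:}\\
Let $s$ be a maximizing run. Every $v\in W$ with $v_\delta=1$ has the form
$v_*+b\,\omega$. The $\theta_{23}$ and $\dm{31}$ components of $\omega$ are
arbitrary, and by eq.~(\ref{eq:Mmue}) its $\theta_{13}$ component is smaller by
a factor $O(\theta_{13})$. Eq.~(\ref{eq:exp}) gives
\[
\partial_\omega|A_e|\to0,\qquad
\partial_\omega|A_\mu|\to\partial_\omega\sqrt{1-\sin^22\theta_{23}\sin^2\Delta}\,.
\]
Both derivatives are bounded by $t\|\partial_\omega M\|$. With
eq.~(\ref{eq:scores}), the quadratic polynomial $Q_s(v_*+b\omega)/K$ therefore
converges coefficient by coefficient to $G+F(\omega)$, with no linear term. The
form $F$ comes from the disappearance channel. It is positive definite, because
$\sin4\theta_{23}\neq0$ and the functions $\sin^2\Delta$ and
$\Delta\sin2\Delta$ are linearly independent. The minimum over $\omega$ thus
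tends to $G$, and eq.~(\ref{eq:cal}) completes the derivation.

\subsubsection*{\boldmath Optimization of baseline and muon energy for $\delta=0,\pi$}

Here $B^2=g_L(0)^2\sin^2\Delta$. Since $k_+>k_-$, the main run uses $\mu^+$ for
either mass ordering. With $z=|\dm{31}|L/4E_\mu$, the problem factorizes:
\begin{equation}\label{eq:fact}
G(0)=G(\pi)=\frac{|\dm{31}|}4\,\max_L\big[L\,g_L(0)^2\big]\,\max_zH(z),
\qquad H=\frac1z\int_0^1w_e\sin^2\frac zy\,dy .
\end{equation}
The best baseline depends only on the density profile, and the best $L/E_\mu$
only on $|\dm{31}|$.

In terms of exponential integrals,
$zH=1-6\re[\mathrm E_3(iq)-\mathrm E_4(iq)]$ with $q=2z$. Their series
\cite[eq.~5.1.12]{AS} gives
\begin{equation}
H=6q\big(\tfrac12-\gamma_E-\ln q\big)+\pi q^2
-12\sum_{n\geq2}\frac{(-1)^n\,q^{2n-1}}{(2n)!\,(2n-2)(2n-3)} ,
\end{equation}
where $\gamma_E$ is Euler's constant. For $q\geq1.6$ we have $H\leq2/z\leq2.5$.
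For $q\leq1.6$ the series gives $d^3H/dq^3>6/q^2-3/2>0$. Thus $dH/dq$ is convex
there. It runs from $+\infty$ to $-1.1$, so it has exactly one zero. This lies
at $q=0.623$, where $H=2.639$.

In uniform matter $L\,g_L(0)^2=(2/V)\sin^2x/x$. The maximum of $\sin^2x/x$ is
$0.7246$, at the first positive root $x=1.1656$ of $\tan x=2x$. In terms of the
magic baseline $2\pi/V$ \cite{HW} and the resonance energy $E_R=|\dm{31}|/2V$,
\begin{equation}\label{eq:optimum}
L=0.371\,\frac{2\pi}V,\qquad E_\mu=3.74\,E_R,\qquad G(0)=1.912\,E_R .
\end{equation}
A density of $3.3\,\mathrm{g/cm^3}$ with electron fraction $1/2$ has
$1/V=1567\km$ and $E_R=9.93\GeV$. This gives
\begin{equation}\label{eq:numbers}
L=3650\km,\qquad E_\mu=37\GeV,\qquad
\sigma_\delta=3.3^\circ\,(10^{23}\kt/\N)^{1/2}.
\end{equation}
At this baseline the exact limits (\ref{eq:floornum}) are within a factor $1.5$
of this error. The scan of ref.~\cite{FHL} preferred $2800$ to $4500\km$ for
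$\sin^22\theta_{13}=0.1$. It also found that the best baseline hardly moves
with $\dm{31}$, while the best energy does. Eq.~(\ref{eq:fact}) shows the same
behaviour analytically.

\subsubsection*{Precision at maximal CP violation}

For $\delta=\pm\pi/2$ we have $|B|=|g_L(\Delta)-g_L(0)\cos\Delta|$. Consider
normal ordering, uniform matter and the $\mu^+$ run with $x=2$ and $z=2/3$. It
has $L=6270\km$ and $E_\mu=3E_R=30\GeV$. The function
$\sinc(2-\Delta)-\sinc(2)\cos\Delta$ is increasing on $[0,2]$ and concave on
$[2,10/3]$, since both of its terms are. On each interval of
table~\ref{tab:B} its minimum is therefore at an endpoint.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$y$ & $[\frac15,\frac13]$ & $[\frac13,\frac25]$ & $[\frac25,\frac12]$
& $[\frac12,\frac23]$ & $[\frac23,1]$\\ \hline\hline
$\int w_e\,dy$ & 0.310 & 0.185 & 0.296 & 0.481 & 0.518\\ \hline
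$\min|B|$ & 1.17 & 1.02 & 0.82 & 0.59 & 0.37\\ \hline
\end{tabular}
\caption{Spectral weights and minima of $|B|$ for $x=2$ and $\Delta=2/(3y)$.
All entries are rounded down.}\label{tab:B}
\end{table}

The table gives $\int w_eB^2\,dy>1.054$, and hence
\begin{equation}\label{eq:max}
G(\pm\pi/2)>3.16\,E_R,\qquad
\sigma_\delta<2.6^\circ\,(10^{23}\kt/\N)^{1/2}.
\end{equation}
The optimal error at maximal CP violation is thus less than $0.78$ times the
optimal error at $\delta=0$. It remains the smaller one if the density on the
longer path is up to 60\% higher. The weakness at $\delta=-\pi/2$ seen in
ref.~\cite{DG} is therefore not a statistical limitation of neutrino factories.
The calibration measures $s_{23}a+c_{23}b\cos\delta$, the resonant long baseline
measures mainly $s_{23}a$, and their difference gives $\cos\delta$.

\subsubsection*{Comparison with symmetric operation}

The usual designs give half of the exposure to each polarity. We compare them
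with the optimum in the same model and the same limit, and we grant them exact
knowledge of all parameters except $\delta$.

At $\delta=0,\pi$ a $\mu^-$ run yields at most $k_-/k_+$ of the optimal
information. Any symmetric plan, with any baselines and energies, thus needs at
least $2k_+/(k_++k_-)>1.32$ times the exposure for the same error.

At $\delta=\pm\pi/2$, consider a symmetric plan with muon energy $E_\mu$.
Eq.~(\ref{eq:first}) and $\partial_\delta A_\mu=O(b\theta_{13})$ give
$\limsup I/(\N K)\leq(1+k_-/k_+)E_\mu$ at any baseline. By eq.~(\ref{eq:max}),
the energies of $10$, $8$ and $5\GeV$ used in refs.~\cite{CDFH,DG} need more
than $2.0$, $2.5$ and $4.1$ times the exposure. These factors count muon decays
and detector mass, not cost. The possibility of measuring $\delta$ with
neutrinos alone has also been studied in ref.~\cite{Ciuffoli}.

\subsection{Dependence on the available muon energy}\label{sec:finite}

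The price of a finite calibration energy can be given in the limit of
section~\ref{sec:closed}. Let the density be known, so that one calibration run
suffices. Releasing $\theta_{13}$ from the condition $v\in W$ replaces $B$ by
$B+\kappa\,g_L(\Delta)$ with free $\kappa$, as eq.~(\ref{eq:exp}) shows. In a
calibration run with $L\to0$ this becomes $\kappa$. For the main run, put
$\|j\|^2=(k_\pm/k_+)E_\mu\int w_e\,j^2dy$. Then $\|B\|^2=G$,
$\|g_L\|^2\leq2E_\mu$, and
\[
\frac{I}{\N K}=\min_\kappa\Big[(1-p)\,\|B+\kappa g_L\|^2+2pE_c\,\kappa^2\Big].
\]
At the minimum, the triangle and Cauchy--Schwarz inequalities give
\[
G\leq\Big(\|B+\kappa g_L\|+|\kappa|\sqrt{2E_\mu}\Big)^2
\leq\frac I{\N K}\Big[\frac1{1-p}+\frac{E_\mu}{pE_c}\Big].
\]
With $p/(1-p)=\sqrt{E_\mu/E_c}$ this becomes
\begin{equation}
\sigma_\delta\leq\frac{1+\sqrt{E_\mu/E_c}}{\sqrt{\N K\,G(\delta)}} .
\end{equation}
For the run (\ref{eq:numbers}), the error is within 20\% of the optimum at
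$E_c=1\,$TeV. It is within a factor of two with no increase in energy.

At $\delta=0,\pi$, identification of the electron charge can replace the
calibration. The use of T conjugate channels is well known \cite{PY,BCNR}, and
its effect on the correlations can be bounded exactly. With equal $\mu^+$ and
$\mu^-$ exposure, $\nu_e\to\nu_\mu$ and $\nu_\mu\to\nu_e$ have the weights $w_e$
and $w_\mu$. A change of $\delta$ shifts the moduli of their amplitudes by
opposite amounts $\pm d$. A change of any other parameter, or any symmetric
change of the profile, shifts both by the same amount $d'$. For every $d'$,
\[
w_e(d'+d)^2+w_\mu(d'-d)^2\geq\frac{4w_ew_\mu}{w_e+w_\mu}\,d^2
=\frac{4(3-2y)}{9-8y}\,w_e\,d^2\geq\frac43\,w_e\,d^2 .
\]
The same holds for anti-neutrinos. At the setting (\ref{eq:numbers}), the
leading order information is thus at least
$\frac23(1+k_-/k_+)\N KG(0)\geq\N KG(0)$. Such a detector reaches the error
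(\ref{eq:numbers}) at one baseline and $37\GeV$, with all six parameters free
and an unknown symmetric profile.

\section{Conclusion}\label{sec:concl}

We have optimized the measurement of $\delta$ over all combinations of
baselines, muon energies and polarities, with all parameter correlations
included. Eq.~(\ref{eq:main}) gives the exact optimum. The correlations with
$\theta_{13}$ and the density normalization reduce to the conditions that
$|M_{\mu e}|$ and $\rho$ stay fixed. At $\delta=0,\pi$, no plan can beat the
explicit limit (\ref{eq:floornum}).

At leading order, with solar input, the optimum is given by eq.~(\ref{eq:G})
and needs only one main run. For $\delta=0,\pi$ in uniform mantle matter, this
run uses $\mu^+$ of $37\GeV$ at $3650\km$. It gives $3.3^\circ$ at
$10^{23}\kt$. For $\delta=\pm\pi/2$ and normal ordering, the optimum is below
$2.6^\circ$.

These last numbers are asymptotic. We have not bounded their corrections at the
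physical $\theta_{13}$ and $\dm{21}$, which may reach tens of per cent at long
baselines. All errors are local, the optimal plan depends on the true
parameters, and $\nu_\tau$ events are not used. The calibration runs assume
linear cross sections and have very small appearance probabilities, so
backgrounds and normalization errors will limit them in practice. The errors we
attain are therefore benchmarks for an ideal experiment, while the exact lower
limits continue to hold for an imperfect detector.

\end{document}
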